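\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem*{Rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Tt}{\overline{T}}
\newcommand{\Yt}{Y_{Q,n}}
\newcommand{\Ysc}{Y_{Q,n}^{sc}}
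\newcommand{\s}{\mathbf{s}}
\newcommand{\ssc}{\mathbf{s}^{sc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Pseudo-spherical representations]{Pseudo-spherical representations for covers of arbitrary tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karasiewicz and Takeda found the dimension and the number of pseudo-spherical representations for Brylinski--Deligne covers of split $p$-adic tori. We do this for every torus and every degree. Their formulas persist for tamely ramified tori. They fail for wildly ramified tori, and we determine the correction factor.

For the maximally split torus of a quasi-split group, we count the distinguished pseudo-spherical representations and prove their Weyl invariance, with no hypothesis on the cover. For unramified groups, and in particular for split groups, we replace the two hypotheses of Karasiewicz and Takeda by a necessary and sufficient condition.
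\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spherical representations of $n$-fold covers of unramified $p$-adic tori are well understood when $p\nmid n$, by work of Weissman \cite{W09,W16a}. When $p\mid n$, the cover can be nonabelian over the maximal compact subgroup. The substitutes for spherical representations were then known only in special cases, such as \cite{LS10,KT25}, until Karasiewicz and Takeda \cite{KT26} gave a uniform definition for split tori. Their representations are called pseudo-spherical, as in \cite{ABPTV}. In this paper we extend their main theorem to all tori and remove its hypotheses on the cover.

We first recall that theorem. Let $F/\Q_p$ have degree $d$ and contain the $n$-th roots of unity. For a finite abelian group $A$ put
\[
\|A\|=|A\otimes\Z_p|^{d}.
\]
Let $\Tt$ be an $n$-fold Brylinski--Deligne (BD) cover of a split torus $T$, with cocharacter lattice $Y$ and modified lattice $\Yt$. Let $R$ be the radical of the Hilbert symbol on $\Ocal^\times$. The cover splits over $T_R=Y\otimes R\subset T_0=Y\otimes\Ocal^\times$, and an irreducible genuine representation of $\Tt_0$ is pseudo-spherical if $T_R$ acts trivially. By \cite[Theorem 3.4]{KT26}, these representations have dimension $\|Y/\Yt\|^{1/2}$, and there are $\|\Yt/nY\|$ of them.

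Suppose that $T$ is a maximal torus of a split group, whose cover has BD datum $(D,\eta)$, and put $J=nY+\Ysc$. The same theorem says that $\|\Yt/J\|$ of these representations are distinguished, and that those are Weyl invariant, provided that
\begin{enumerate}[label=(H\arabic*)]
\item $\eta$ modulo $F^{\times n}$ extends from the coroot lattice to $Y$;
\item $\eta$ takes values in $\Ocal^\times F^{\times n}$.
\end{enumerate}

Now let $\Tbb$ be any torus over $F$. Let $\breve F$ be the completed maximal unramified extension, and let $T_0\subset\Tbb(F)$ and $\breve T_0\subset\Tbb(\breve F)$ be the Iwahori subgroups. The group that generalizes $Y\otimes R$ is
\[
T_R=T_0\cap(\breve T_0)^n .
\]
Its preimage $\Tt_R$ is central in $\Tt_0$, but need not be a split extension. So we fix any genuine character $\omega$ of $\Tt_R$, and call an irreducible representation of $\Tt_0$ \emph{$\omega$-pseudo-spherical} if $\Tt_R$ acts by $\omega$.

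\begin{Thm}[see Theorem \ref{T:main}]
Let $\Tt$ be a BD cover of an arbitrary torus $\Tbb$ over $F$.
\begin{enumerate}[leftmargin=*]
\item The $\omega$-pseudo-spherical representations have dimension $(\|Y/\Yt\|/c)^{1/2}$, and there are $c\,\|\Yt/nY\|$ of them. Here $c=|\Dcal|\cdot|\rad\Dcal|$ for an explicit finite $p$-group $\Dcal$ with a skew-symmetric form. If $\Tbb$ is tamely ramified, then $c=1$.
\item Let $\Tbb$ lie in a Borel subgroup of a quasi-split group $\Gbb$, and let $\Tt$ come from a BD cover of $\Gbb$. If distinguished $\omega$-pseudo-spherical representations exist, there are $cc'\|\Yt/J\|$ of them, and each Weyl group element has a representative fixing all of them. The index $c'$ is $1$ if $\Tbb$ is tamely ramified or $\Gbb$ is simply connected.
\item For split $\Gbb$ and the splitting of \cite{KT26}, distinguished pseudo-spherical representations exist if and only if
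\[
\eta(\Ysc)\subset\Ocal^\times F^{\times n}\quad\text{and}\quad\eta(\Ysc\cap nY)\subset RF^{\times n}.
\]
For unramified $\Gbb$ and the splittings of Proposition \ref{P:split}, the same criterion holds, applied over an unramified splitting field.
\end{enumerate}
\end{Thm}

The factor $c$ already occurs for unitary groups. For the double cover of the quasi-split $\mathrm{SU}_4$ attached to $\Q_2(\sqrt{-1})/\Q_2$, the split formulas predict two representations of dimension two, whereas there are eight characters. For ramified tori $T_0$ can be smaller than the maximal compact subgroup. We treat the latter too, in Proposition \ref{P:max}.

The proof in \cite{KT26} decomposes the Hilbert symbol on $\Ocal^\times/R$ into orthogonal pieces. We use instead the description of the commutator as a cup product, due to Brylinski and Deligne \cite{BD01}. Weissman \cite[\S1]{W16a} combined that description with Tate duality to estimate the center of the whole group $\Tt$, and Nakata \cite{Na25} studied that center further. For $\Tt_0$ an exact answer is possible, because the Kottwitz homomorphism identifies the annihilator of $T_0$. Distinguished characters were introduced by Gan and Gao \cite{GG18}, and the criterion in (3) should be compared with the obstructions in \cite[\S6]{GG18}.

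Section \ref{S:prelim} collects facts about tori, duality and BD covers. Section \ref{S:main} gives the definitions and states the main theorem. Its three parts are proved in Sections \ref{S:ps}, \ref{S:dist} and \ref{S:unr}. Section \ref{S:ex} shows by examples that the correction factors are needed.

\section{Preliminaries}\label{S:prelim}

Let $F$ have ring of integers $\Ocal$, uniformizer $\varpi$ and valuation $v$. Write $\Gamma$ for its absolute Galois group, $I$ for the inertia group and $\Fr$ for Frobenius. Let $p^\ell$ be the $p$-part of $n$. Fix a generator $\zeta$ of $\mu_n\subset F$ and a faithful character $\epsilon:\mu_n\to\C^\times$. Representations are smooth, and \emph{genuine} means that $\mu_n$ acts by $\epsilon$. The $n$-th Hilbert symbol of a finite extension $E/F$ is $(-,-)_E$. Superscripts denote invariants, subscripts denote coinvariants, and $A^\vee=\Hom(A,\Q/\Z)$.

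By Kummer theory there is an element $\theta\in I$ such that
\[
\theta(x^{1/n})=\zeta^{v(x)}x^{1/n}\qquad(x\in\breve F^\times).
\]
We fix one.

\subsection{Tori and the integral radical}

For a torus $\Tbb$ with cocharacter lattice $Y$, put $T=\Tbb(F)$ and $\breve T=\Tbb(\breve F)$. The cocharacter lattice of another torus $\Pbb$ is written $Y_P$. A torus is \emph{tamely ramified} (resp.\ \emph{unramified}) if it splits over such an extension. The torsion of $Y_I$ is killed by the order of the image of $I$ in $\operatorname{Aut}Y$. So it has order prime to $p$ if $\Tbb$ is tamely ramified.

The Kottwitz homomorphism $\kappa:\breve T\to Y_I$ is surjective, Frobenius equivariant and functorial, and equals $v$ for $\Gbb_m$. On its kernel $\breve T_0$ the map $\Fr-1$ is surjective, and $\kappa(T)=\Omega:=(Y_I)^{\Fr}$. See \cite[\S7]{Ko97}. Put
\[
T_0=T\cap\breve T_0,\qquad T_R=T\cap(\breve T_0)^n.
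\]
These are compact open subgroups, functorial in $\Tbb$. We often use the following case of the snake lemma. If $1\to A\to A'\to A''\to1$ is exact and Frobenius equivariant, and $\Fr-1$ is surjective on $A'$, then
\begin{equation}\label{E:snake}
\operatorname{coker}(A'^{\Fr}\to A''^{\Fr})\cong A_{\Fr}.
\end{equation}

By class field theory, $(a,\Ocal_E^\times)_E=1$ if and only if $a\in\breve E^{\times n}$. So for $\Tbb=\Res_{E/F}\Gbb_m$ we have $T_0=\Ocal_E^\times$, and $T_R$ is the radical $R_E$ of the Hilbert symbol on $\Ocal_E^\times$. Thus $T_R$ is the group of \cite{KT26} when $\Tbb$ is split. By \cite[\S\S2.1--2.2]{KT26}:
\begin{itemize}[leftmargin=*]
\item $R_E/\Ocal_E^{\times n}$ is cyclic of order $n$, and $(-,\varpi_E)_E$ is faithful on it;
\item $\Ocal_E^\times/R_E$ is a free $\Z/p^\ell\Z$-module of rank $[E:\Q_p]$.
\end{itemize}

\begin{Lem}\label{L:surj}
Let $1\to\Mbb\to\Pbb\to\Tbb\to1$ be an exact sequence of tori. Then $\breve P_0\to\breve T_0$ is surjective, and the cokernel of $P_0\to T_0$ is a subquotient of the torsion of $(Y_M)_I$. If the tori are unramified, then $1\to M_0\to P_0\to T_0\to1$ and $1\to M_R\to P_R\to T_R\to1$ are exact.
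\end{Lem}
\begin{proof}
The map $\breve P\to\breve T$ is surjective, since $H^1(\breve F,\Mbb)=1$. The kernel $A$ of $(Y_M)_I\to(Y_P)_I$ is finite. Applying $\kappa$, we find that $\breve P_0\to\breve T_0$ is surjective, and that its kernel is an extension of $A$ by $\breve M_0$. By \eqref{E:snake}, the cokernel of $P_0\to T_0$ is $A_{\Fr}$.

In the unramified case the sequence splits over $\breve F$. So it stays exact on the Iwahori subgroups over $\breve F$ and on their subgroups of $n$-th powers. Apply \eqref{E:snake} again.
\end{proof}

\subsection{Local duality}

Let $A$ be a finite $\Gamma$-module killed by $k$, and put $A(1)=A\otimes\mu_k$. For $k=n$ we identify $A(1)$ with $A$ by means of $\zeta$. The Tate pairing
\[
\la-,-\ra:H^1(F,A^\vee)\times H^1(F,A(1))\to\Q/\Z
\]
is perfect, and the Euler characteristic formula reads
\begin{equation}\label{E:euler}
|H^1(F,A(1))|=|A(1)^\Gamma|\cdot|(A^\vee)^\Gamma|\cdot\|A\|.
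\end{equation}
The Kummer maps $\delta_k:T\to H^1(F,(Y/kY)(1))$ attach to each class in $H^1(F,Y^\vee)$ a finite order character of $T$, and distinct classes give distinct characters. For these facts see \cite[Chapter I, \S2]{Mi06}.

The unramified subgroup $H^1_{\ur}(F,A)\cong(A^I)_{\Fr}$ has order $|A^\Gamma|$. The valuation gives a map
\[
v_A:H^1(I,A(1))\to H^1(I,A_I(1))=A_I\otimes\breve F^\times\to A_I .
\]
For $k=n$ it sends a cocycle $z$ to the class of $z(\theta)$. The next lemma is known (compare \cite[\S4.5]{Ka15}), and we prove it in the form that we need.

\begin{Lem}\label{L:dual}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $x\in H^1_{\ur}(F,A^\vee)$ and $z\in H^1(F,A(1))$, then $\la x,z\ra=\pm x(\Fr)(v_Az)$, with a universal sign.
\item For $t\in T$, we have $v_{Y/kY}(\delta_kt)=\kappa(t)$ in $Y_I/kY_I$.
\item The character attached to $x\in H^1(F,Y^\vee)$ is trivial on $T_0$ if and only if $x|_I=0$.
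\end{enumerate}
\end{Lem}
\begin{proof}
(a) The class $x$ comes from $(A_I)^\vee$, so we may assume that $A$ is unramified. Let $F'/F$ be a finite unramified extension over which $A$ is trivial. Then $x$ is the corestriction of an unramified class over $F'$ with the same value at Frobenius. The projection formula reduces us to $F=F'$, and then to $A=\Z/k\Z$. That case is \cite[Chapter XIV, \S1]{Se79}.

(b) Both sides are defined on $\breve T$, are functorial, and agree for split tori. An induced torus over $\breve F$ maps to a split torus by a map that is bijective on $I$-coinvariants of cocharacters. So both sides agree for induced tori. Finally, $\breve T$ is a quotient of $\breve P$ for an induced torus $\Pbb$.

(c) The classes with $x|_I=0$ form the group $((Y_I)^\vee)_{\Fr}=\Omega^\vee$. By (a) and (b), their characters are exactly the finite order characters of $T$ that factor through $\kappa$. No other class gives such a character, by injectivity.
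\end{proof}

\subsection{Brylinski--Deligne covers}

Let $\widetilde\Tbb$ be a central extension of $\Tbb$ by $\Kbb_2$. Taking $F$-points and pushing out by the Hilbert symbol gives $\mu_n\hookrightarrow\Tt\twoheadrightarrow T$. A bar denotes the preimage of a subgroup or any lift of an element.

The invariants of $\widetilde\Tbb$ are a $\Gamma$-invariant quadratic form $Q$ on $Y$, with bilinear form $B$, and a $\Gamma$-equivariant central extension $\Ecal$ of $Y$ by $\overline F^\times$, with commutator $(-1)^B$. One obtains $\Ecal$ from the points of $\widetilde\Tbb$ over Laurent series in $\mathsf t$, by pulling back along $y\mapsto y(\mathsf t)$ and pushing out by the tame symbol. Put
\[
\Yt=\{y\in Y: B(y,Y)\subset n\Z\}.
\]

Let $f:\Pbb\to\Tbb$ be a homomorphism of tori. A \emph{section over $f$} is a morphism of sheaves of sets $\s:\Pbb\to\widetilde\Tbb$ lifting $f$, with $\s(1)=1$. It defines a map $[\s]:Y_P\to\Ecal$, sending $y$ to the class of $\s(y(\mathsf t))$. Two sections differ by a \emph{pointed function}, that is, a morphism $\Phi:\Pbb\to\Kbb_2$ with $\Phi(1)=1$. We use the following results.

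\begin{enumerate}[label=(BD\arabic*),leftmargin=*]
\item\label{BD1} The functor $\widetilde\Tbb\mapsto(Q,\Ecal)$ is an equivalence of Picard categories, compatible with pullback and base change \cite[\S\S3, 7]{BD01}.
\item\label{BD2} Sections and pointed functions satisfy Galois descent. In particular, identities between them can be checked over $\overline F$ \cite[\S2]{BD01}.
\item\label{BD3} If $\Pbb$ is split and $(x_i)$ is a basis of its characters, every pointed function is uniquely of the form $\prod_{i<j}\{x_i,x_j\}^{a_{ij}}\prod_i\{\xi_i,x_i\}$ with $a_{ij}\in\Z$ and $\xi_i\in F^\times$ \cite[\S3]{BD01}. So a section $\s$ on $\Gbb_m$ is determined by $[\s](1)$, and this can be any rational lift of $f(1)\in Y$.
\item\label{BD4} The commutator $[\bar t,\bar t']$ in $\Tt$ is the cup product of $\delta_nt$ and $\delta_nt'$ with respect to $B$, in $H^2(F,\mu_n^{\otimes2})=\mu_n$ \cite[\S\S7, 9]{BD01}, \cite[\S1.3]{W16a}. For split $\Tbb$, the commutator of lifts of $y(a)$ and $y'(b)$ in $\widetilde\Tbb$ is $\{a,b\}^{B(y,y')}$.
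\end{enumerate}
We write $N_{E/F}$ for the transfer on $\Kbb_2$. The Hilbert symbol of $N_{E/F}\{a,b\}$ is $(a,b)_E$.

\subsection{Quasi-split groups}\label{SS:qs}

Let $\Gbb$ be quasi-split, and let $\Tbb$ be a maximal torus of a Borel subgroup. Fix a $\Gamma$-stable pinning $(x_\alpha)_{\alpha\in\Delta}$ and a central extension $\widetilde\Gbb$ by $\Kbb_2$. Unipotent subgroups lift canonically to $\widetilde\Gbb$, compatibly with conjugation. For a root $\alpha$ and a parametrization $x_\alpha$, put
\[
\tilde w_\alpha(a)=\tilde x_\alpha(a)\tilde x_{-\alpha}(-a^{-1})\tilde x_\alpha(a),\qquad
\tilde h_\alpha(a)=\tilde w_\alpha(a)\tilde w_\alpha(-1).
\]
For a lift $\tilde t$ of $t\in\Tbb$, we have by \cite[\S11]{BD01}
\begin{equation}\label{E:h}
\tilde h_\alpha(a)\tilde h_\alpha(b)=\{a,b\}^{Q(\alpha^\vee)}\tilde h_\alpha(ab),\qquad
\tilde w_\alpha(1)\,\tilde t\,\tilde w_\alpha(1)^{-1}=\tilde t\,\tilde h_\alpha(\alpha(t)^{-1}).
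\end{equation}
Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$, and let $e_\alpha\in\Ecal$ be the class of $\tilde h_\alpha(\mathsf t^{n_\alpha})$. Rescaling $x_\alpha$ by $b$ replaces $\tilde h_\alpha(a)$ by $\tilde h_\alpha(ab)\tilde h_\alpha(b)^{-1}$. So it multiplies $e_\alpha$ by $b^{\pm n_\alpha Q(\alpha^\vee)}$, which is a power of $b^n$.

The elements $n_\alpha\alpha^\vee$ span a lattice $\Ysc$, and those with $\alpha\in\Delta$ form a basis. Let $\Sbb$ be the torus with cocharacter lattice $\Ysc$, and $\phi:\Sbb\to\Tbb$ the natural map. Since $B(\alpha^\vee,y)=Q(\alpha^\vee)\la\alpha,y\ra$, we have $\Ysc\subset\Yt$, and $Q'=Q/n$ is integer valued on $\Ysc$.

Distinguished characters are defined by a splitting over $S$; see \cite{GG18,W18}. We construct it as follows. Let $\Ecal'$ be the central extension of $\Ysc$ by $\overline F^\times$ with commutator $(-1)^{B/n}$, generated by lifts $e'_\alpha$ of the basis $(n_\alpha\alpha^\vee)_{\alpha\in\Delta}$. Let $\Gamma$ permute these lifts. By \ref{BD1}, the pair $(Q',\Ecal')$ defines an extension $\widetilde\Sbb'$.

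There is an equivariant homomorphism $\rho:\Ecal'\to\Ecal$ with $\rho(e'_\alpha)=e_\alpha$ and $\rho(x)=x^n$ for $x\in\overline F^\times$. By \ref{BD1} it comes from a homomorphism $\rho:\widetilde\Sbb'\to\widetilde\Tbb$ over $\phi$ which is the $n$-th power on $\Kbb_2$. The resulting map $\widetilde\Sbb'(F)\to\Tt$ kills $K_2(F)$. It therefore induces a homomorphism lifting $\phi$,
\[
\ssc:S\longrightarrow\Tt .
\]

Suppose that $\Gbb$ is split and that $\widetilde\Gbb$ is incarnated by $(D,\eta)$ with $D$ fair, as in \cite[\S2.4]{KT26}. The incarnation provides a section $\s$ over the identity of $\Tbb$. The map $[\s]$ is multiplicative up to sign, and $\tilde h_\alpha(u)=\s(\alpha^\vee(u))\{\eta(\alpha^\vee),u\}$ for $\alpha\in\Delta$. We claim that
\begin{equation}\label{E:eta}
\ssc(y(u))=\s(y(u))\,(\eta(y),u)_F\qquad(y\in\Ysc,\ u\in F^\times).
\end{equation}
The right side defines a homomorphism on $S$, the splitting $\s_\eta$ of \cite[\S2.5]{KT26}. So it suffices to take $y=n_\alpha\alpha^\vee$ with $\alpha\in\Delta$, where the right side is $\tilde h_\alpha(u^{n_\alpha})$. Let $h'$ be the section of $\widetilde\Sbb'$ on $\Gbb_m$ with $[h'](1)=e'_\alpha$. Then $\rho h'(u)=\tilde h_\alpha(u^{n_\alpha})$ by \ref{BD3}, which proves the claim.

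\section{Main Theorem}\label{S:main}

\subsection{Definition of (distinguished) pseudo-spherical representations}

We show in Proposition \ref{P:center} that $\Tt_R$ is central in $\Tt_0$. Let $\omega$ be a genuine character of $\Tt_R$.

\begin{Def}
An irreducible representation of $\Tt_0$ is \emph{$\omega$-pseudo-spherical} if $\Tt_R$ acts on it by $\omega$. In the setting of Subsection \ref{SS:qs}, it is \emph{distinguished} if moreover $\ssc(S_0)$ acts trivially. We call $\omega$ \emph{admissible} if it is trivial on $\ssc(S_0)\cap\Tt_R$.
\end{Def}

For unramified tori there are preferred choices of $\omega$. In this case $\Ecal^I$ is an extension of $Y$ by $(F^{\ur})^\times$, by Hilbert 90. An \emph{integral structure} is a Frobenius invariant homomorphism $\nu:\Ecal^I\to\Z/n\Z$ extending the valuation. A model of $\widetilde\Tbb$ over $\Ocal$ provides one \cite{W16b}. A section $\s$ over $f:\Pbb\to\Tbb$, with $\Pbb$ unramified, is \emph{$\nu$-integral} if $\nu\circ[\s]=0$. The following is proved in Section \ref{S:unr}.

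\begin{Prop}\label{P:split}
Let $\Tbb$ be unramified, with an integral structure $\nu$. There is a unique splitting $\s_\nu:T_R\to\Tt$ such that $\s=\s_\nu\circ f$ on $P_R$, for every $\nu$-integral section $\s$ over any $f:\Pbb\to\Tbb$.
\end{Prop}

Let $\omega_\nu$ be the genuine character of $\Tt_R$ that is trivial on $\s_\nu(T_R)$. It is smooth because it kills $n$-th powers.

In the split case, the section $\s$ of an incarnation is $\nu$-integral for exactly one $\nu$, and then $\s_\nu=\s|_{T_R}$ is the splitting of \cite{KT26}. Conversely, given $\nu$, one can twist $\s$ by an element of $\Hom(Y,F^\times)$ to make it $\nu$-integral. By \eqref{E:eta}, our definitions for $\omega_\nu$ are those of \cite{KT26}. (Distinguished representations are there also required to be trivial on the elements $\s(y(u^n))$, $u\in\Ocal^\times$, but these lie in $\s(T_R)$.)

\subsection{The defect}\label{SS:defect}

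Put $N=Y/\Yt$. The form $B/n$ identifies $N$ with $N^\vee$, so the Tate pairing is a perfect skew-symmetric form on $H^1(F,N)$. Consider the finite group
\[
C=\ker\big((\Yt)_I\to Y_I\big).
\]
If the image of $y\in Y$ lies in $N^I$, then $\sigma\mapsto\sigma y-y$ is a homomorphism $I\to C$ killed by $n$. Let $C'\subset C$ be generated by $(\Fr-1)C$ and the classes $\theta y-y$ for all such $y$. The \emph{defect group} is
\[
\Dcal=(C/C')^\vee .
\]
Given $\chi\in\Dcal$, extend it to a character of $(\Yt)_I$, and then to a character $\tilde\chi$ of $Y$. The cocycle $\sigma\mapsto\sigma\tilde\chi-\tilde\chi$ defines a class in $H^1(I,N^\vee)$. By Proposition \ref{P:center}, this class extends to $\Gamma$, and the Tate pairing of two such extensions is a well-defined form on $\Dcal$. Put
\[
c=|\Dcal|\cdot|\rad\Dcal|,
\]
where $\rad$ denotes the radical of a form.

In the setting of Subsection \ref{SS:qs}, put $J=nY+\Ysc$ and
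\[
c'=\big[\,T\cap\phi(\breve S_0)(\breve T_0)^n:\phi(S_0)T_R\,\big].
\]

\subsection{Main theorem}

\begin{Thm}\label{T:main}
Let $\Tt$ be a BD cover of any torus $\Tbb$ over $F$, and let $\omega$ be a genuine character of $\Tt_R$.
\begin{enumerate}[leftmargin=*]
\item Every irreducible genuine representation $\tau$ of $\Tt_0$ satisfies
\[
\dim\tau=\big(\|Y/\Yt\|/c\big)^{1/2}.
\]
The number of $\omega$-pseudo-spherical representations is $c\,\|\Yt/nY\|$. The integer $c$ is a power of $p$, and equals $1$ if $\Tbb$ is tamely ramified.

\item Let $\Tbb\subset\Gbb$ be as in Subsection \ref{SS:qs}. Distinguished $\omega$-pseudo-spherical representations exist if and only if $\omega$ is admissible. Their number is then
\[
cc'\,\|\Yt/J\|,
\]
and every element of $N_G(T)/T$ has a representative that fixes all of them. We have $c'=1$ if $\Tbb$ is tamely ramified or $\Gbb$ is simply connected.

\item Suppose further that $\Gbb$ splits over a finite unramified extension $L/F$, and let $\nu$ be an integral structure. Incarnate $\widetilde\Gbb_L$ by a pair $(D,\eta)$, with $D$ fair, whose section is $\nu$-integral. Then $\omega_\nu$ is admissible if and only if
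\begin{enumerate}[label=(C\arabic*)]
\item $v(\eta(y))\in n\Z$ for all $y\in\Ysc$, and
\item $\eta(y)\in\breve F^{\times n}$ for all $y\in\Ysc\cap nY$.
\end{enumerate}
\end{enumerate}
\end{Thm}

\begin{Rmks}\leavevmode
\begin{enumerate}[leftmargin=*]
\item For split $\Gbb$, (H2) implies (C1) and (H1) implies (C2). Neither (H1) nor (H2) is necessary. For $\mathrm{PGL}_2$ with $n=2$ and $Q=0$, the criterion is $\eta(\alpha^\vee)\in RF^{\times2}$, whereas (H1) asks for a square. For $\mathrm{SL}_2$ with $Q(\alpha^\vee)=1$, the criterion holds for every $\eta$.

\item The choice of representatives in (2) matters, because $T$ acts nontrivially on the representations of $\Tt_0$. Under (H2) the proof yields the representatives $w_\alpha(1)$ of \cite{KT26}.

\item One cannot always take $\omega$ from a splitting. Let $p$ be odd, and restrict the double cover of $\mathrm{PGL}_2$ with $Q=0$ and $\eta(\alpha^\vee)=\varpi$ (see \cite[\S1]{GG18}) to the unramified torus $E^\times/F^\times$. Then $T_R=T_0$. Modulo a pro-$p$ group, $\Tt_0$ is the cyclic group $k_E^\times/k_F^{\times2}$, where $k$ denotes the residue field. So the extension does not split.

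\item Two things are not done here. We construct preferred characters $\omega$ only for unramified tori. And when $\Gbb$ is wildly ramified and not simply connected, we give $c'$ as an index and not in terms of lattices.
\end{enumerate}
\end{Rmks}

\section{Pseudo-spherical representations of $\Tt_0$}\label{S:ps}

\subsection{An index formula}

In this subsection $Y_1$ is any $\Gamma$-stable lattice with $nY\subset Y_1\subset Y$. We put $N=Y/Y_1$ and $C=\ker((Y_1)_I\to Y_I)$. The corresponding isogeny $h:\Tbb_1\to\Tbb$ has kernel $N$. Its connecting map $\delta:T\to H^1(F,N)$ is induced by $\delta_n$ and has kernel $h(T_1)$. Let
\[
K\subset H^1(F,N^\vee)
\]
be the annihilator of $\delta(T_0)$.

\begin{Lem}\label{L:K}
Restriction to $I$ gives an exact sequence
\[
0\to H^1_{\ur}(F,N^\vee)\to K\to(C^\vee)^{\Fr}\to0 .
\]
Here $\chi\in C^\vee$ is identified with the class of $\sigma\mapsto\sigma\tilde\chi-\tilde\chi$ in $H^1(I,N^\vee)$, where $\tilde\chi\in Y^\vee$ is an extension of $\chi$ whose restriction to $Y_1$ is $I$-invariant.
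\end{Lem}
\begin{proof}
By Lemma \ref{L:dual}(c), $K$ is the kernel of $H^1(F,N^\vee)\to H^1(I,Y^\vee)$. The sequence $0\to N^\vee\to Y^\vee\to Y_1^\vee\to0$ identifies the kernel of $H^1(I,N^\vee)\to H^1(I,Y^\vee)$ with the cokernel of $(Y_I)^\vee\to((Y_1)_I)^\vee$, which is $C^\vee$. Finally, $H^1(F,N^\vee)\to H^1(I,N^\vee)^{\Fr}$ is surjective, since $\Gamma/I$ has cohomological dimension one.
\end{proof}

The first assertion below is close to the isogeny invariance of the base change conductor of a torus \cite{CY01}.

\begin{Lem}\label{L:index}
Let $f:\Pbb\to\Tbb$ be a homomorphism of tori. Put $Y_1=f(Y_P)+nY$ and $T_f=T\cap f(\breve P_0)(\breve T_0)^n$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We have $[T_0:T_f]=\|Y/Y_1\|$. In particular, $[T_0:T_R]=\|Y/nY\|$.
\item If $\Pbb$ and $\Tbb$ are tamely ramified, then $T_f=f(P_0)T_R$.
\end{enumerate}
\end{Lem}
\begin{proof}
The map $(x,t)\mapsto f(x)t^n$ is the composite of $h$ and a surjection $\Pbb\times\Tbb\to\Tbb_1$ whose kernel is a torus. So $T_f=T\cap h(\breve T_{1,0})$ by Lemma \ref{L:surj}. Let $A=\ker h\cap\breve T_{1,0}$. By \eqref{E:snake},
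\begin{equation}\label{E:A}
T_f/h(T_{1,0})\cong A_{\Fr}.
\end{equation}

(a) For a homomorphism with finite kernel and cokernel, put $q=|\operatorname{coker}|/|\ker|$. This quantity is multiplicative in compositions. Since $|A_{\Fr}|=|A^{\Fr}|$, \eqref{E:A} shows that $[T_0:T_f]=q(T_{1,0}\to T_0)$.

Factor this map through $T_1\cap h^{-1}(T_0)$, which is the preimage of $C^{\Fr}$ under $\kappa$. The inclusion of $T_{1,0}$ has $q=|C^{\Fr}|$. The second map has kernel $N^\Gamma$ and cokernel $\delta(T_0)$. By \eqref{E:euler} and Lemma \ref{L:K},
\[
|\delta(T_0)|=\frac{|H^1(F,N)|}{|K|}
=\frac{|N^\Gamma|\,|(N^\vee)^\Gamma|\,\|N\|}{|(N^\vee)^\Gamma|\,|C^{\Fr}|}.
\]
Multiplying gives $q=\|N\|$. The case $\Pbb=1$ gives the index of $T_R$.

(b) By (a), $T_f/f(P_0)T_R$ is a $p$-group. We show that its order is also prime to $p$. By Lemma \ref{L:surj}, $f(P_0)T_0^n$ has index prime to $p$ in $h(T_{1,0})$. So it suffices to show that $T_R\to T_f/h(T_{1,0})$ has cokernel of order prime to $p$.

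By \eqref{E:snake}, $T_R/T_0^n\cong(\breve T_0[n])_{\Fr}$, and under \eqref{E:A} our map is induced by $\breve T_0[n]\to A$. Neither $Y_I$ nor $(Y_1)_I$ has $p$-torsion, so $\kappa$ kills all points of $p$-power order. Hence on $p$-primary parts the last map is $(Y/nY)^I\to(Y/Y_1)^I$. It is surjective there, because $I$ acts through a group of order prime to $p$.
\end{proof}

\subsection{On the center of $\Tt_0$}

Now take $Y_1=\Yt$ and identify $N^\vee$ with $N$. Put $H=H^1(F,N)$ and $U=H^1_{\ur}(F,N)$. By \ref{BD4}, the commutator on $T$ is the pullback under $\delta$ of the form on $H$. Let $Z\subset T_0$ be the image of the center of $\Tt_0$.

\begin{Prop}\label{P:center}
We have $U\subset U^\perp$, and $V=U^\perp/U$ is a nondegenerate space of order $\|N\|$. Lemma \ref{L:K} identifies $\Dcal$ with the subgroup $(K\cap U^\perp)/U$ of $V$. Moreover
\[
T_R\subset Z\qquad\text{and}\qquad[T_0:Z]=\|N\|/c .
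\]
\end{Prop}
\begin{proof}
By Lemma \ref{L:dual}(a), $U^\perp$ consists of the classes $z$ with $z(\theta)=0$ in $N_I$. So it contains $U$. Since $|U|=|N^\Gamma|$, formula \eqref{E:euler} gives $|V|=|H|/|U|^2=\|N\|$.

Let $z\in K$ have image $\chi\in(C^\vee)^{\Fr}$. The class of $z(\theta)$ in $(N^\vee)_I=(N^I)^\vee$ is the character
\[
y\longmapsto\tilde\chi(\theta^{-1}y-y)=-\chi(\theta y-y).
\]
So $z\in U^\perp$ exactly when $\chi$ kills $C'$. This identifies $\Dcal$ with $(K\cap U^\perp)/U$. It also shows that the form of Subsection \ref{SS:defect} is well defined and is the restriction of the form on $V$.

Since $U\subset K$, we have $\delta(T_0)=K^\perp\subset U^\perp$. Thus the commutator on $T_0$ is pulled back from $V$. The image of $T_0$ in $V$ is
\[
(K^\perp+U)/U=(K\cap U^\perp)^\perp/U=\Dcal^\perp .
\]
It follows that $T_0/Z\cong\Dcal^\perp/(\Dcal^\perp\cap\Dcal)$, which has order $|V|/(|\Dcal|\,|\rad\Dcal|)$. Finally, elements of $T_R$ are $n$-th powers in $\breve T$. So $\delta(T_R)\subset U$, and $T_R\subset Z$.
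\end{proof}

\subsection{Dimension and number}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
By the Stone--von Neumann theorem \cite[\S3]{W09}, the central character gives a bijection from the irreducible genuine representations of $\Tt_0$ to the genuine characters of $\overline Z$, and each representation has dimension $[T_0:Z]^{1/2}$. So Proposition \ref{P:center} gives the dimension. By Lemma \ref{L:index}(a), the number of extensions of $\omega$ to $\overline Z$ is
\[
[Z:T_R]=\frac{\|Y/nY\|}{\|Y/\Yt\|/c}=c\,\|\Yt/nY\| .
\]
The group $\Dcal\subset V$ is a $p$-group. If $\Tbb$ is tamely ramified, then $C$ has order prime to $p$, so $\Dcal=0$.
\end{proof}

\subsection{The maximal compact subgroup}

For a finite subgroup $\Lambda\subset\Omega$, put $T_\Lambda=T\cap\kappa^{-1}(\Lambda)$. Taking for $\Lambda$ the torsion of $\Omega$ gives the maximal compact subgroup of $T$. The image of a class of $K$ in $H^1(F,Y^\vee)$ is unramified, so it is a character of $\Omega$. Let $K_\Lambda\subset K$ consist of the classes whose character kills $\Lambda$. Put
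\[
\Lambda'=\{\lambda\in\Lambda: B(y,\lambda)\equiv0\bmod n\text{ for all $y\in Y$ with }y(\zeta)\in\breve T_0\}.
\]

\begin{Prop}\label{P:max}
Every irreducible genuine representation of $\Tt_\Lambda$ has dimension $m$, where
\[
m^2=\frac{\|N\|\cdot|N^\Gamma|^2}{|K_\Lambda|\cdot|\rad K_\Lambda|}.
\]
The number of those whose restriction to $\Tt_R$ contains $\omega$ is
\[
\|Y/nY\|\cdot|\Lambda|\cdot[\Lambda:\Lambda']/m^2 .
\]
\end{Prop}
\begin{proof}
Let $Z_\Lambda$ be the image of the center of $\Tt_\Lambda$. By Lemma \ref{L:dual}, $\delta(T_\Lambda)=K_\Lambda^\perp$. So $m^2=[T_\Lambda:Z_\Lambda]=|K_\Lambda^\perp|/|\rad K_\Lambda|$, and \eqref{E:euler} gives the first formula.

A representation with central character $\chi$ contains $\omega$ exactly when $\chi$ and $\omega$ agree on $\overline Z_\Lambda\cap\Tt_R$. Indeed, in that case they define a character of $\overline Z_\Lambda\Tt_R$, and we may induce it. The number of such $\chi$ is
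\[
[Z_\Lambda:Z_\Lambda\cap T_R]=[T_\Lambda:T_R]\cdot[T_R:Z_\Lambda\cap T_R]/m^2 .
\]
The first factor is $\|Y/nY\|\,|\Lambda|$. The second is the index in $T_\Lambda$ of the subgroup that pairs trivially with $T_R$. By \eqref{E:snake}, $\delta_n(T_R)$ consists of the unramified classes represented by an element of $\breve T_0[n]$. So by Lemma \ref{L:dual}(a) and (b), that subgroup is $T_{\Lambda'}$.
\end{proof}

\section{Distinguished pseudo-spherical representations}\label{S:dist}

In this section $\Tbb\subset\Gbb$ is as in Subsection \ref{SS:qs}. We prove Theorem \ref{T:main}(2).

\subsection{The count}

Since $\Ysc\subset\Yt$, the map $\delta$ kills $\phi(S)$. So $\ssc(S)$ is central in $\Tt$. Distinguished $\omega$-pseudo-spherical representations therefore correspond to the characters of $\overline Z$ that extend $\omega$ and are trivial on $\ssc(S_0)$. Such characters exist exactly when $\omega$ is admissible, and then their number is $[Z:\phi(S_0)T_R]$. By Lemma \ref{L:index}(a) and Proposition \ref{P:center},
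\[
[Z:\phi(S_0)T_R]=\frac{c'\,\|Y/J\|}{\|Y/\Yt\|/c}=cc'\,\|\Yt/J\| .
\]

If $\Tbb$ is tamely ramified, so is $\Sbb$, and $c'=1$ by Lemma \ref{L:index}(b). Suppose that $\Gbb$ is simply connected. Then $J=\Ysc$, and $\Tbb$ is a product of tori $\Res_{E/F}\Gbb_m$, one for each Galois orbit in $\Delta$. On the factor of $\alpha$, the map $\phi$ is the $n_\alpha$-th power. Since $\Ocal_E^\times/R_E$ is free of rank $[E:\Q_p]$ over $\Z/p^\ell\Z$, we get $[T_0:\phi(S_0)T_R]=\|Y/J\|$. So again $c'=1$.

\subsection{Weyl invariance}

The simple reflections of $N_G(T)/T$ correspond to the Galois orbits in $\Delta$, and it suffices to treat these. Fix $\alpha\in\Delta$, with field of definition $E$. The subdiagram formed by the orbit of $\alpha$ is a disjoint union of copies of $A_1$, or of copies of $A_2$. In the first case put $\gamma=\alpha$. In the second put $\gamma=\alpha+\beta$, where $\beta$ is the neighbor of $\alpha$ in the orbit.

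Let $E_0\subset E$ be the field of definition of $\gamma$, and let $\Nm:E^\times\to E_0^\times$ be the norm. Then $Q(\gamma^\vee)=Q(\alpha^\vee)$, and $\gamma(t)=\Nm\alpha(t)$ for $t\in T$. The Galois conjugates $\gamma'$ of $\gamma$ are strongly orthogonal, and the product of their reflections is our simple reflection.

Choose $x_\gamma$ defined over $E_0$. It gives a homomorphism $\Res_{E_0/F}\mathrm{SL}_2\to\Gbb$. The canonical unipotent lifts then give morphisms $\tilde w,\tilde h:\Res_{E_0/F}\Gbb_m\to\widetilde\Gbb$. Over $\overline F$ these are the products of the commuting maps $\tilde w_{\gamma'}$, respectively $\tilde h_{\gamma'}$. For $a,b\in E_0^\times$ and $t\in T$ we have, in the cover of $G$,
\begin{equation}\label{E:rank1}
\tilde h(a)\tilde h(b)=(a,b)_{E_0}^{Q(\alpha^\vee)}\tilde h(ab),\qquad
[\bar t,\tilde w(1)]=\tilde h(\gamma(t)).
\end{equation}
The first identity follows from \eqref{E:h} and \ref{BD2}. The second holds because $\bar t$ conjugates $\tilde w(1)$ to $\tilde w(\gamma(t))$.

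\begin{Lem}\label{L:hS}
For $u\in\Ocal_E^\times$, we have $\tilde h(\Nm(u)^{n_\alpha})\in\ssc(S_0)$.
\end{Lem}
\begin{proof}
We first show that $e_\gamma=\rho(e'')$ for some $E$-rational $e''\in\Ecal'$. Rescaling $x_\gamma$ over $E$ changes $e_\gamma$ by an element of $E^{\times n}=\rho(E^\times)$. So for this claim we may use any $E$-rational parametrization. In the first case we use $x_\alpha$ and get $\rho(e'_\alpha)$. In the second we use the conjugate of $x_\beta$ by $w_\alpha(1)$. By \eqref{E:h} we get $e_\beta e_\alpha=\rho(e'_\beta e'_\alpha)$.

By Hilbert 90 there is an $E_0$-rational $e'\in\Ecal'$ over $n_\gamma\gamma^\vee$. Then $\xi=e_\gamma\,\rho(e')^{-1}$ lies in $E_0^\times\cap E^{\times n}$. Let $h'_\gamma$ be the section of $\widetilde\Sbb'$ on $\Gbb_m$, defined over $E_0$, with $[h'_\gamma](1)=e'$. Its Galois conjugates commute by \ref{BD4}. So their product descends to a section $h'$ on $\Res_{E_0/F}\Gbb_m$. By \ref{BD2} and \ref{BD3},
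\[
\tilde h(a^{n_\alpha})=\rho(h'(a))\cdot N_{E_0/F}\{\xi,a\}^{\pm1}.
\]
Take $a=\Nm(u)$. The first factor maps into $\ssc(S_0)$. The Hilbert symbol of the second is $(\xi,u)_E^{\pm1}=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}(2)]
Let $\omega$ be admissible. The projection of $\tilde h(\Nm R_E)$ lies in $T_R$, by functoriality. By \eqref{E:rank1},
\[
\lambda(r)=\omega(\tilde h(\Nm r))
\]
is a character of $R_E$. By Lemma \ref{L:hS} it is trivial on $R_E^{n_\alpha}\Ocal_E^{\times n}$. The group $R_E/\Ocal_E^{\times n}$ is cyclic of order $n$, and $Q(\alpha^\vee)$ generates the $n_\alpha$-torsion of $\Z/n\Z$. So there is an integer $k$, depending only on $\omega$, with
\[
\lambda(r)=\epsilon\big((r,\varpi_E^k)_E\big)^{Q(\alpha^\vee)}.
\]

Define $\psi:E^\times\to T$ by letting $\psi(u)$ be the norm of $\alpha^\vee(u)\in\Tbb(E)$. By \ref{BD4} and the projection formula,
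\[
[\bar t,\overline{\psi(u)}]=(\alpha(t),u)_E^{Q(\alpha^\vee)}.
\]
Let $z\in Z$. Then $\bar z$ commutes with $\overline{\psi(\Ocal_E^\times)}$, so $\alpha(z)^{Q(\alpha^\vee)}\in R_E$. Since $\Ocal_E^\times/R_E$ is free over $\Z/p^\ell\Z$, we can write $\alpha(z)=ru^{n_\alpha}$ with $r\in R_E$ and $u\in\Ocal_E^\times$.

Let $\chi$ be the central character of a distinguished $\omega$-pseudo-spherical representation. By \eqref{E:rank1} and Lemma \ref{L:hS},
\[
\chi([\bar z,\tilde w(1)])=\lambda(r)=\epsilon\big((\alpha(z),\varpi_E^k)_E\big)^{Q(\alpha^\vee)}=\chi([\bar z,\overline{\psi(\varpi_E^k)}]).
\]
So $w(1)$ and $\psi(\varpi_E^k)$ have the same effect on $\chi$. Hence $w(1)\psi(\varpi_E^{-k})$ fixes $\chi$, and therefore fixes the representation.
\end{proof}

If $\Gbb$ is split, $\omega=\omega_\nu$ and $x_\gamma=x_\alpha$, then $\lambda(r)=\epsilon((\eta(\alpha^\vee),r)_F)$. So under (H2) we may take $k=0$.

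\section{Unramified covers}\label{S:unr}

All tori in this section are unramified. We prove Proposition \ref{P:split} and Theorem \ref{T:main}(3) by comparing $F$ with its unramified extensions.

\subsection{Base change for pointed functions}

Let $\Pbb$ split over a finite unramified extension $L/F$. Let $L'/L$ be the unramified quadratic extension, and put $\Gcal=\Gal(L'/F)$. A surjection $g:\Z[\Gcal]^k\to Y_P$ of $\Gcal$-modules gives a surjection
\[
g:\Pbb_1=(\Res_{L'/F}\Gbb_m)^k\longrightarrow\Pbb,
\]
whose kernel is a torus. We call it a \emph{free hull} of $\Pbb$. By Lemma \ref{L:surj}, it maps $P_{1,0}=(\Ocal_{L'}^\times)^k$ onto $P_0$, and $P_{1,R}=R_{L'}^k$ onto $P_R$.

Let $\Bcal$ be the standard $\Z$-basis of $\Z[\Gcal]^k$, and $(b^*)_{b\in\Bcal}$ the dual basis. The group $\Gcal$ acts freely on $\Bcal$. Its only involution generates $\Gal(L'/L)$, so:
\begin{equation}\label{E:pair}
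\text{if a two-element set $\{b,b'\}$ has nontrivial stabilizer, then $g(b)=g(b')$.}
\end{equation}

We say that a pointed function is \emph{trivial} on a set of points if its values there have trivial Hilbert symbol.

\begin{Lem}\label{L:bc}
Let $\Phi$ be a pointed function on $\Pbb$, and let $F'/F$ be finite and unramified.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\Phi$ is trivial on $P_R$ if and only if the values of $[\Phi]:Y_P\to(F^{\ur})^\times$ have valuation divisible by $n$. In particular, this condition is the same over $F$ and over $F'$.
\item $\Phi$ is trivial on $P_0$ if and only if it is trivial on $\Pbb(F')_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $L\supset F'$, and pull $\Phi$ back to a free hull $\Pbb_1$. This is also a free hull over $F'$. Over $L'$ we have, for any ordering of $\Bcal$,
\[
\Phi=\prod_{b<b'}\{b^*,b'^*\}^{A(b,b')}\prod_b\{\xi_b,b^*\},
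\]
where $A$ is an alternating form. By the uniqueness in \ref{BD3}, $A$ is $\Gcal$-invariant and $b\mapsto\xi_b$ is equivariant. The form $A$ is pulled back from $Y_P$, so it vanishes on the pairs in \eqref{E:pair}. By \ref{BD2}, $\Phi$ is therefore the transfer of the product over orbit representatives. The Hilbert symbol of its value at $t\in P_1$ is
\begin{equation}\label{E:Phi}
\prod_{\{b,b'\}\bmod\Gcal}(b^*(t),b'^*(t))_{L'}^{A(b,b')}\ \cdot\prod_{b\bmod\Gcal}(\xi_b,b^*(t))_{L'}.
\end{equation}

(a) The first product is trivial on $R_{L'}^k$. The second is trivial there exactly when $n\mid v(\xi_b)$ for all $b$. Up to sign and inversion, $[\Phi](y)$ is $\prod_b\xi_b^{b^*(y)}$.

(b) We show that \eqref{E:Phi} is trivial on $P_{1,0}$ if and only if $p^\ell$ divides $A$ and every $\xi_b$ lies in $\breve F^{\times n}$. This suffices, because the condition is the same for $F$ and $F'$.

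Symbols of units lie in $\mu_{p^\ell}$. So if $p^\ell$ divides $A$, the first product is trivial on $P_{1,0}$, and the second is trivial exactly when every $\xi_b$ lies in $\breve F^{\times n}$. It remains to show that triviality forces $p^\ell\mid A$.

Let $a$ be the endomorphism of $\Pbb_1$ with $b^*\circ a=\sum_{b'}A(b,b')\,b'^*$. By \eqref{E:Phi}, the symbol of $\Phi(tt')\Phi(t)^{-1}\Phi(t')^{-1}$ is
\[
\prod_{b\bmod\Gcal}\big(b^*(t),b^*(a(t'))\big)_{L'} .
\]
If this is trivial for all $t,t'\in P_{1,0}$, then $a(P_{1,0})\subset P_{1,R}$. By Lemma \ref{L:index}, $(aY_{P_1}+nY_{P_1})/nY_{P_1}$ then has order prime to $p$. So $p^\ell$ divides $A$.
\end{proof}

\subsection{Splitting of $T_R$}

\begin{Lem}\label{L:sec}
Let $f:\Pbb\to\Tbb$ be a homomorphism, and let $g:\Pbb_1\to\Pbb$ be a free hull. Every extension $\widetilde\Tbb$ has a section over $fg$. Given an integral structure $\nu$, the section can be chosen $\nu$-integral.
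\end{Lem}
\begin{proof}
Pull $Q$ and $B$ back to $Y_{P_1}$, and define a $\Gcal$-invariant bilinear form $D_1$ as follows. Put $D_1(b,b)=Q(b)$. Orient each free orbit of two-element sets, and put $D_1(b,b')=B(b,b')$ and $D_1(b',b)=0$ on it. On the remaining pairs put $D_1(b,b')=D_1(b',b)=Q(b)$. By \eqref{E:pair}, $D_1(y,y)=Q(y)$ for all $y$. The cocycle
\[
(t,t')\longmapsto\prod_{(b,b')\bmod\Gcal}N_{L'/F}\{b^*(t),b'^*(t')\}^{D_1(b,b')}
\]
defines an extension of $\Pbb_1$ with a tautological section $\s$. Its first invariant is $Q$. Its second invariant is generated over $\overline F^\times$ by the elements $[\s](b)$, which are permuted by $\Gamma$.

By Hilbert 90, choose $L'$-rational lifts $e_b\in\Ecal$ of $fg(b)$, equivariantly in $b$. If $\nu$ is given, adjust them by powers of $\varpi$ so that $\nu(e_b)=0$. Then $[\s](b)\mapsto e_b$ defines an equivariant isomorphism onto the pullback of $\Ecal$. By \ref{BD1} we obtain a section over $fg$ with $[\s](y)=\pm\prod_be_b^{b^*(y)}$.
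\end{proof}

\begin{proof}[Proof of Proposition \ref{P:split}]
By Lemma \ref{L:bc}(a), two $\nu$-integral sections over the same map $\Pbb\to\Tbb$ agree on $P_R$. Let $g:\Pbb_1\to\Tbb$ be a free hull with kernel $\Mbb$, and let $\s_1$ be a $\nu$-integral section over $g$.

Comparing $\s_1(t)\s_1(t')$ with $\s_1(tt')$ on $\Pbb_1\times\Pbb_1$ shows that $\s_1$ is multiplicative on $P_{1,R}$. Comparing $\s_1|_{\Mbb}$ with the constant section shows that it is trivial on $M_R$. By Lemma \ref{L:surj} it descends to a splitting $\s_\nu$ of $T_R$, and no other splitting can have the required property.

Let $\s$ be a $\nu$-integral section over $f:\Pbb\to\Tbb$. The fiber product $\Pbb_2=\Pbb\times_{\Tbb}\Pbb_1$ is an unramified torus, and is an extension of $\Pbb$ by $\Mbb$. The pullbacks of $\s$ and $\s_1$ agree on $P_{2,R}$, which maps onto $P_R$. So $\s=\s_\nu\circ f$ on $P_R$.
\end{proof}

\subsection{Existence of distinguished representations}

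\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $\Mbb$ be the torus with cocharacter lattice $\Ysc\cap nY$, and let $j:\Mbb\to\Sbb$ be the natural map. Then $\phi j=f^n$ for a homomorphism $f:\Mbb\to\Tbb$. We claim that
\[
S_0\cap\phi^{-1}(T_R)=S_R\,j(M_0).
\]
The right side is contained in the left. By Lemma \ref{L:index}, their indices in $S_0$ are $\|J/nY\|$ and $\|\Ysc/(\Ysc\cap nY)\|$ respectively, and these are equal. This proves the claim. So $\omega_\nu$ is admissible if and only if
\[
\text{(i)}\ \ \ssc=\s_\nu\phi\ \text{ on }S_R,\qquad\text{and}\qquad\text{(ii)}\ \ \ssc j=\s_\nu\phi j\ \text{ on }M_0 .
\]

We next show that each condition is unchanged when $F$ is replaced by $L$. For (i), take a free hull $\Pbb_1\to\Sbb$. Lemma \ref{L:sec} gives a section $\s'$ of $\widetilde\Sbb'$ over it, and a $\nu$-integral section $\s_1$ over $\Pbb_1\to\Sbb\to\Tbb$. Condition (i) says that the pointed function $\rho(\s'(x))\,\s_1(x)^{-1}$ is trivial on $P_{1,R}$.

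For (ii), take a free hull $g:\Pbb_1\to\Mbb$, a section $\s'$ of $\widetilde\Sbb'$ over $jg$, and a $\nu$-integral section $\s_1$ over $fg$. For $x\in P_{1,0}$ we have $x^n\in P_{1,R}$, so $\s_1(x^n)=\s_\nu(\phi jg(x))$. Thus (ii) says that $\rho(\s'(x))\,\s_1(x^n)^{-1}$ is trivial on $P_{1,0}$.

The same two pointed functions express (i) and (ii) over $L$. By Lemma \ref{L:bc}, we may therefore assume that $F=L$.

Now $\s_\nu=\s|_{T_R}$ for the section $\s$ of the incarnation, and \eqref{E:eta} applies. The group $S_R$ is generated by the elements $y(r)$ with $y\in\Ysc$ and $r\in R$. So (i) says that $(\eta(y),R)_F=1$ for all $y\in\Ysc$, which is (C1). The group $j(M_0)$ is generated by the elements $y(u)$ with $y\in\Ysc\cap nY$ and $u\in\Ocal^\times$. So (ii) says that $(\eta(y),\Ocal^\times)_F=1$ for these $y$, which is (C2).
\end{proof}

\section{Examples}\label{S:ex}

Let $p=n=2$, and let $E=F(\sqrt a)$ be a ramified quadratic extension. We may take $a$ to be a uniformizer or a unit. The element $\theta$ acts nontrivially on $E$ exactly in the first case. Let $\chi_E\in H^1(F,\Z/2\Z)$ be the class of $E$.

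\subsection{The group $\mathrm{SU}_4$}

Here $Y$ has basis $\alpha_1^\vee,\alpha_2^\vee,\alpha_3^\vee$, and $\Gal(E/F)$ exchanges $\alpha_1^\vee$ and $\alpha_3^\vee$. Take $Q(\alpha_i^\vee)=1$. Then
\[
Y_{Q,2}=2Y+\Z(\alpha_1^\vee+\alpha_3^\vee).
\]
The module $N$ has order $4$ and trivial Galois action. The group $C$ has order $2$, and is generated by $\alpha_1^\vee-\alpha_3^\vee$.

If $a$ is a uniformizer, then $\theta\alpha_3^\vee-\alpha_3^\vee$ generates $C$, so $c=1$. There are $2^d$ pseudo-spherical representations, of dimension $2^d$. If $a$ is a unit, then $\Dcal$ is generated by a class $\chi_E\otimes x$ with $x\in N$. This class is isotropic because $B$ is even. So $c=4$, and there are $2^{d+2}$ representations, of dimension $2^{d-1}$.

For $E=\Q_2(\sqrt{-1})$ this can be seen directly. The commutator on $T_0=\Ocal_E^\times\times\Z_2^\times$ is $(N_{E/F}x,u')_F\,(u,N_{E/F}x')_F$. It is trivial because $N_{E/F}\Ocal_E^\times=1+4\Z_2=R$.

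\subsection{The form on $\Dcal$ is needed}

Let $\Tbb$ be the square of the norm one torus of $E/F$, with $Q(y_1,y_2)=y_1y_2$, and let $a$ be a unit. Then $Y_{Q,2}=2Y$, $C=2Y/4Y$ and $C'=0$. So $\Dcal=\chi_E\otimes N$ has order $4$, and its form is $(a,a)_F^B=(a,-1)_F^B$. Therefore
\[
\dim\tau=\begin{cases}2^{d-1}&\text{if }(a,-1)_F=-1,\\ 2^{d-2}&\text{if }(a,-1)_F=1.\end{cases}
\]
Both cases occur when $F/\Q_2$ is unramified of degree $d\geq2$. Indeed, $(-,-1)_F$ is then a nontrivial character of $\Ocal^\times/R\cong(\Z/2\Z)^d$ with nontrivial kernel. So the dimension is not determined by $F$, $Q$ and the actions of the Galois group, inertia and $\theta$ on the lattice.

\subsection{The factor $c'$}

Let $\Gbb$ be the quasi-split group $\mathrm U_2$ with $Q=0$, and let $a$ be a unit. Then $\phi$ is the inclusion $F^\times\subset E^\times$, and $\Ocal^\times\cap R_E$ is generated by $R$ and $a$. So $[\phi(S_0)T_R:T_R]=2^{d-1}$, whereas $\|J/2Y\|=2^d$. Hence $c'=2$.

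\begin{thebibliography}{ABPTV}

\bibitem[ABPTV]{ABPTV} J. Adams, D. Barbasch, A. Paul, P. Trapa and D. Vogan, \emph{Unitary Shimura correspondences for split real groups}, J. Amer. Math. Soc. \textbf{20} (2007), 701--751.

\bibitem[BD01]{BD01} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem[CY01]{CY01} C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, with an appendix by E. de Shalit, Ann. of Math. \textbf{154} (2001), 347--382.

\bibitem[GG18]{GG18} W. T. Gan and F. Gao, \emph{The Langlands--Weissman program for Brylinski--Deligne extensions}, Ast\'erisque \textbf{398} (2018), 187--275.

\bibitem[Ka15]{Ka15} T. Kaletha, \emph{Epipelagic $L$-packets and rectifying characters}, Invent. Math. \textbf{202} (2015), 1--89.

\bibitem[KT25]{KT25} E. Karasiewicz and S. Takeda, \emph{Minimal depth $K$-types for wild double covers and Shimura correspondences}, arXiv:2510.23265.

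\bibitem[KT26]{KT26} E. Karasiewicz and S. Takeda, \emph{Pseudo-spherical representations and types for covers of split tori}, arXiv:2608.29548.

\bibitem[Ko97]{Ko97} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. \textbf{109} (1997), 255--339.

\bibitem[LS10]{LS10} H. Y. Loke and G. Savin, \emph{Representations of the two-fold central extension of $\mathrm{SL}_2(\Q_2)$}, Pacific J. Math. \textbf{247} (2010), 435--454.

\bibitem[Mi06]{Mi06} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Na25]{Na25} Y. Nakata, \emph{Local Langlands correspondence for covering groups of tori, and the packet-indexing groups}, arXiv:2503.21375.

\bibitem[Se79]{Se79} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[W09]{W09} M. H. Weissman, \emph{Metaplectic tori over local fields}, Pacific J. Math. \textbf{241} (2009), 169--200.

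\bibitem[W16a]{W16a} M. H. Weissman, \emph{Covers of tori over local and global fields}, Amer. J. Math. \textbf{138} (2016), 1533--1573.

\bibitem[W16b]{W16b} M. H. Weissman, \emph{Covering groups and their integral models}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3695--3725.

\bibitem[W18]{W18} M. H. Weissman, \emph{L-groups and parameters for covering groups}, Ast\'erisque \textbf{398} (2018), 33--186.

\end{thebibliography}

\end{document}
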